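\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent\parbox{\textwidth}{(\thetbox) \emph{#1}}\par\medskip}

\title{Packing and covering long holes in graphs with no induced biclique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When can the long holes of a graph be met by a few vertices? An obvious obstacle is a large family of disjoint long holes. Kim and Kwon showed that it is not the only one: for $\ell\geq 5$, holes of length at least $\ell$ do not have the Erd\H{o}s--P\'osa property. Their examples contain many holes of length four, which raises the question of whether the property holds in $C_4$-free graphs. Huynh and Kwon proved that it does for $\ell=6$, and larger values of $\ell$ remained open. We give a positive answer for every $\ell$, and we only need to exclude some complete bipartite graph as an induced subgraph. We also show that the result does not extend from cycles to $K_4$: induced subdivisions of $K_4$ fail to have the Erd\H{o}s--P\'osa property, even in graphs of arbitrarily large girth.
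\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and have no loops or parallel edges. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A \emph{hole} is an induced cycle with four or more vertices. Subgraphs are \emph{disjoint} if they share no vertex, and a \emph{hitting set} for a family of subgraphs is a set of vertices that meets all of them. A family has the \emph{Erd\H{o}s--P\'osa property} if, in every graph with no $k$ pairwise disjoint members of the family, there is a hitting set whose size is bounded in terms of $k$.

Erd\H{o}s and P\'osa \cite{EP} proved that cycles have this property, and by a theorem of Robertson and Seymour \cite{RS} so do cycles of length at least $\ell$, for each $\ell$. For induced cycles the two statements part ways.

\begin{theorem}[\cite{KK}]\label{thm:KK}
Holes have the Erd\H{o}s--P\'osa property. For every $\ell\geq5$, holes of length at least $\ell$ do not.
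\end{theorem}

The examples behind the second assertion contain large induced complete bipartite graphs. Two results suggest that this is the reason for the failure. Wei{\ss}auer \cite{W} proved that holes of length at least $\ell$ have the Erd\H{o}s--P\'osa property in graphs with no $K_{s,s}$ as a (not necessarily induced) subgraph. This hypothesis bounds the clique number. Huynh and Kwon, answering a question from \cite{KK}, proved the following, in which cliques may be arbitrarily large.

\begin{theorem}[\cite{HK}]\label{thm:HK}
If a $C_4$-free graph has no $k$ disjoint holes of length at least six, then its holes of length at least six have a hitting set of size $O(k^2\log k)$.
\end{theorem}

This leaves the following question, which to our knowledge was open for every $\ell\geq 7$.

\begin{question}[see \cite{HK,KK}]\label{q:main}
Is it true for every $\ell$ that holes of length at least $\ell$ have the Erd\H{o}s--P\'osa property in $C_4$-free graphs?
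\end{question}

Our main result answers Question \ref{q:main}, which is the case $s=2$ of the next theorem.

\begin{theorem}\label{thm:main}
For all integers $\ell\geq4$, $s\geq2$ and $k\geq1$, there is an integer $f=f(k,\ell,s)$ with the following property. Every $K_{s,s}$-free graph has either $k$ disjoint holes of length at least $\ell$, or a set of at most $f$ vertices that meets every hole of length at least $\ell$.
\end{theorem}

Theorem \ref{thm:main} contains Wei{\ss}auer's result, and by Theorem \ref{thm:KK} the hypothesis on $K_{s,s}$ cannot be dropped. Deleting a maximal family of disjoint holes of length four, we also find that the holes whose length is either four or at least $\ell$ have the Erd\H{o}s--P\'osa property in all graphs. Our function $f$ is very large, so we do not improve the bounds of \cite{HK,KK} for $\ell\leq6$. A different line of work \cite{AGHK,AJKLP,CMPRR} packs pairwise anticomplete cycles and covers them with neighborhoods of vertices; the hitting sets obtained there may have unbounded size.

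The holes of length at least $\ell$ are the induced subdivisions of $C_\ell$. Kwon and Raymond \cite{KR} asked for which graphs $H$ the induced subdivisions of $H$ have the Erd\H{o}s--P\'osa property. They proved that the diamond is such a graph and that no non-planar graph is, but their results leave $H=K_4$ undecided. We settle this case too, in a form which shows that Theorem \ref{thm:main} has no analogue for $K_4$.

\begin{theorem}\label{thm:K4}
For all integers $g\geq 1$ and $m\geq4$, there is a graph of girth greater than $g$ in which every two induced subdivisions of $K_4$ intersect, and every hitting set for them has size at least $m/2$.
\end{theorem}

Let us sketch the proof of Theorem \ref{thm:main}. Its starting point is the form of the central bag method due to Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vu\v{s}kovi\'c \cite{TW5}. They break every copy of a troublesome configuration (a ``heavy seagull'') with a small cutset, and discard the light sides of these cutsets. As the cutsets need not be connected, they retain a marker path through each discarded side. The remaining graph has small treewidth, and the marker paths allow a balanced separator to be lifted from it to the whole graph. We run this argument with large cliques in the role of heavy seagulls. The outcome is that a graph with few disjoint long holes and no small balanced separator has a large clique that no small cutset can cut off. Using this clique to close paths into cycles, we find a small hitting set for all cycles that are not sums of short cycles.

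This does not suffice, because a hole is a sum of short cycles whenever some vertex has neighbors all around it. We call such a vertex a hub. For a shortest long hole $C$, we apply the previous step to the graph without the hubs of $C$. We deduce that, once a few vertices are deleted, any long hole meets $C$ only briefly and next to a hub. Finally, we repeat this for a sequence of pairwise intersecting long holes. Their hubs supply so many shortcuts that we can build a long hole avoiding the first one, and induction on $k$ completes the proof.

\subsection{Definitions and notation}
We do not distinguish between a set $X\subseteq V(G)$ and the subgraph it induces. The set of vertices outside $X$ with a neighbor in $X$ is $N(X)$, and $N[X]=X\cup N(X)$; a subscript indicates the graph when necessary. Disjoint sets with no edge between them are \emph{anticomplete}. Paths and cycles need not be induced unless we say so, and $P^*$ is the set of internal vertices of a path $P$.

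Until the end of Section \ref{sec:end}, the integers $\ell\geq4$ and $s\geq2$ are fixed, and all constants may depend on them. A hole is \emph{long} if it has at least $\ell$ vertices. We write $\mathcal{C}_k$ for the class of $K_{s,s}$-free graphs with no $k$ disjoint long holes. If $G\in\mathcal{C}_k$ and $C$ is a long hole of $G$, then $G\setminus C\in\mathcal{C}_{k-1}$.

\subsection{Organization of the paper}
Section \ref{sec:basic} collects three simple lemmas. The central bag is constructed in Section \ref{sec:bag}, and it is applied to cycles in labeled graphs in Section \ref{sec:nonzero}. Section \ref{sec:shortest} describes how long holes meet a shortest one. We prove Theorem \ref{thm:main} in Section \ref{sec:end} and Theorem \ref{thm:K4} in Section \ref{sec:K4}.

\section{Holes and bicliques}\label{sec:basic}

We will usually find long holes by means of the following observation.

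\begin{lemma}\label{lem:close}
Let $P$ be an induced path with $|P^*|\geq\ell$, and let $Z$ be a connected set such that $Z\cap N[P^*]$ consists of the two ends of $P$. Then $P\cup Z$ contains a long hole.
\end{lemma}

\begin{proof}
The union of $P$ and a shortest path in $Z$ between the ends of $P$ is a hole.
\end{proof}

\begin{lemma}\label{lem:few}
Let $G$ be $K_{s,s}$-free, let $A\subseteq V(G)$, and let $U$ be a set of vertices each of which has $s$ pairwise non-adjacent neighbors in $A$. Then every hole of $G$ has at most $3s|A|^s$ vertices in $U$.
\end{lemma}

\begin{proof}
Otherwise, as holes are $3$-colorable, $U$ includes a stable set of size greater than $s|A|^s$. Some $s$ vertices of this set are adjacent to all members of the same stable $s$-subset of $A$. This is an induced $K_{s,s}$.
\end{proof}

We also need the main theorem of \cite{W}.

\begin{theorem}[\cite{W}]\label{thm:W}
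For every $p$ there exists $t_0$ such that every graph of treewidth at least $t_0$ has a long hole or a subgraph isomorphic to $K_{p,p}$.
\end{theorem}

\begin{lemma}\label{lem:tw}
For all $k$ and $\omega$ there exists $t=t(k,\omega)\geq 1$ such that every graph in $\mathcal{C}_k$ with no clique of size $\omega$ has treewidth less than $t$.
\end{lemma}

\begin{proof}
By Ramsey's theorem there is $p=p(\omega,s)$ such that these graphs have no $K_{p,p}$ subgraph. Let $t_0$ be as in Theorem \ref{thm:W}. By the Grid Theorem \cite{RS}, a graph of large enough treewidth has $k$ disjoint induced subgraphs of treewidth at least $t_0$. Each of them would contain a long hole.
\end{proof}

\section{Large cliques and central bags}\label{sec:bag}

A \emph{weight function} on $G$ is a map $w:V(G)\to[0,1]$ whose values sum to $1$, and $w(X)$ is the sum of its values on $X$. A set $X$ is a \emph{balanced separator} for $(G,w)$ if each component of $G\setminus X$ has weight at most $\frac12$. The pair $(G,w)$ is \emph{$\theta$-unbalanced} if all its balanced separators have more than $\theta$ vertices. The next fact is standard.

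\begin{lemma}[\cite{cygan}]\label{lem:bal}
If $G$ has treewidth less than $t$, then for every weight function $w$ there is a balanced separator for $(G,w)$ of size at most $t$.
\end{lemma}

Given $(G,w)$ and an integer $q\geq1$, call $A\subseteq V(G)$ \emph{$q$-light} if $|N(A)|<q$ and $w(A)\leq\frac12$. In \cite{TW5}, the structure of the graph ensures that the chosen cutsets do not cross. Here we arrange it by a routine uncrossing argument.

\begin{lemma}\label{lem:uncross}
Suppose that every clique of size $2q$ meets a $q$-light set. Then there is a family $\mathcal{A}$ of pairwise anticomplete, non-empty, connected $q$-light sets whose union meets every clique of size $2q$.
\end{lemma}

\begin{proof}
Choose a family $\mathcal{A}$ of pairwise anticomplete $q$-light sets whose union meets as many cliques of size $2q$ as possible. Suppose that it misses one, say $Q$. Among the $q$-light sets meeting $Q$, choose $D$ with $|N(D)|$ minimum. Let $A\in\mathcal{A}$, and put $A'=A\setminus N[D]$ and $D'=D\setminus N[A]$. Then
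\[
N(A')\subseteq (N(A)\setminus D)\cup(N(D)\cap A),\qquad N(D')\subseteq (N(D)\setminus A)\cup(N(A)\cap D),
\]
and so $|N(A')|+|N(D')|\leq|N(A)|+|N(D)|$.

Every clique of size $2q$ has a vertex outside $N(A)\cup N(D)$. Since $Q\subseteq N[D]$ and $Q\cap A=\emptyset$, such a vertex of $Q$ belongs to $D'$. The choice of $D$ now gives $|N(D')|\geq|N(D)|$. Hence $|N(A')|\leq|N(A)|$, and $A'$ is $q$-light. Moreover, a clique of size $2q$ that meets $A$ is included in $N[A]$, so it has a vertex in $A\setminus N(D)\subseteq A'\cup D$.

It follows that $\{D\}\cup\{A':A\in\mathcal{A}\}$ contradicts the choice of $\mathcal{A}$. So the union of $\mathcal{A}$ meets every clique of size $2q$. Components of $q$-light sets are $q$-light, and we finish by replacing each member of $\mathcal{A}$ with its components.
\end{proof}

\begin{theorem}\label{thm:clique}
For all $k,q\geq1$ there exists $\theta=\theta(k,q)\geq q$ with the following property. If $G\in\mathcal{C}_k$ and $(G,w)$ is $\theta$-unbalanced, then some clique of size $2q$ in $G$ is disjoint from all $q$-light sets.
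\end{theorem}

\begin{proof}
Let $t=t(k,3q)$ be as in Lemma \ref{lem:tw}, and let $\theta=qt$. Suppose there is no such clique, and let $\mathcal{A}$ be as in Lemma \ref{lem:uncross}. For each $A\in\mathcal{A}$, fix a vertex $a_A\in A$. For each $u\in N(A)$, choose an induced path in $A$ from $a_A$ to a neighbor of $u$; these are the \emph{marker paths} of $A$. Let $M_A$ consist of $a_A$ and the vertices of these paths. The \emph{central bag} is
\[
\beta=\Big(V(G)\setminus\bigcup_{A\in\mathcal{A}}A\Big)\cup\bigcup_{A\in\mathcal{A}}M_A.
\]

\sta{\label{st:betatw} The treewidth of $\beta$ is less than $t$.}

A clique of $\beta$ that meets no member of $\mathcal{A}$ has fewer than $2q$ vertices. A clique of $\beta$ that meets $A\in\mathcal{A}$ lies in $N(A)\cup M_A$, and has at most two vertices on each marker path, so it has fewer than $3q$ vertices. Now \eqref{st:betatw} follows from Lemma \ref{lem:tw}.

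\medskip

Define a weight function $w_\beta$ on $\beta$ by moving the weight of each $A\in\mathcal{A}$ to $a_A$ and leaving all other weights unchanged. By \eqref{st:betatw} and Lemma \ref{lem:bal}, there is a balanced separator $X_\beta$ for $(\beta,w_\beta)$ with $|X_\beta|\leq t$. Obtain $X$ from $X_\beta$ by replacing each vertex that lies in some $A\in\mathcal{A}$ with the set $N(A)$. Then $|X|\leq qt$, and $X$ is disjoint from all members of $\mathcal{A}$.

\sta{\label{st:lift} $X$ is a balanced separator for $(G,w)$.}

Let $F$ be a component of $G\setminus X$. Each member of $\mathcal{A}$ is included in $F$ or disjoint from it. If $F$ includes a member $A$ that meets $X_\beta$, then $N(A)\subseteq X$, so $F=A$ and $w(F)\leq\frac12$. Otherwise $F\cap\beta$ is disjoint from $X_\beta$. It is also connected, because each $M_A$ is connected and contains a neighbor of every vertex of $N(A)$. Hence $w(F)=w_\beta(F\cap\beta)\leq\frac12$. This proves \eqref{st:lift}.

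\medskip

Since $(G,w)$ is $\theta$-unbalanced, \eqref{st:lift} is a contradiction.
\end{proof}

\section{Non-zero cycles}\label{sec:nonzero}

A \emph{labeling} of $G$ is a map $\phi$ from $E(G)$ to a finite vector space over $\mathbb{F}_2$. A path or cycle is \emph{non-zero} if the labels of its edges have a non-zero sum. The labeling is \emph{flat} if no cycle of length less than $\ell$ is non-zero. A chord splits a non-zero cycle into two shorter cycles, one of which is non-zero. Thus, for a flat labeling, \emph{the vertex set of every non-zero cycle includes a long hole}.

We use the following special case of a theorem of Chudnovsky, Geelen, Gerards, Goddyn, Lohman and Seymour.

\begin{theorem}[\cite{CGGGLS}]\label{thm:Apaths}
Let $G$ be a graph with a labeling, let $Q\subseteq V(G)$ and let $k\geq1$. Then either there are $k$ disjoint non-zero paths with both ends in $Q$, or some set of at most $2k-2$ vertices meets all such paths.
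\end{theorem}

The next proof follows a familiar pattern (see, for instance, \cite{Reed}), in which a minimum hitting set points to a highly connected part of the graph. Theorem \ref{thm:clique} lets us take that part to be a clique.

\begin{theorem}\label{thm:nonzero}
For every $k\geq1$ there exists $\gamma(k)$ such that for every $G\in\mathcal{C}_k$ and every flat labeling of $G$, the non-zero cycles have a hitting set of size at most $\gamma(k)$.
\end{theorem}

\begin{proof}
We use induction on $k$, with $\gamma(1)=0$. For $k\geq2$, let $\theta=\theta(k,2k)$ be as in Theorem \ref{thm:clique}, and put $b=\gamma(k-1)+\theta$ and $\gamma(k)=6b$. Let $Y$ be a minimum hitting set for the non-zero cycles, and suppose that $|Y|>6b$. Let $w$ be the weight function that is uniform on $Y$ and zero elsewhere.

\sta{\label{st:big} Let $|X|\leq\theta$, and let $A$ be a union of components of $G\setminus X$ with $|A\cap Y|>b$. Then $A$ meets every non-zero cycle.}

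If not, then some long hole is disjoint from $A$, and so $A\in\mathcal{C}_{k-1}$. Hence the non-zero cycles of $A$ have a hitting set $Y'$ of size at most $\gamma(k-1)$. Now $(Y\setminus A)\cup X\cup Y'$ meets every non-zero cycle of $G$ and is smaller than $Y$. This proves \eqref{st:big}.

\sta{\label{st:unbal} The pair $(G,w)$ is $\theta$-unbalanced.}

Suppose that $X$ is a balanced separator with $|X|\leq\theta$. Let $A$ be a minimal union of components of $G\setminus X$ with $|A\cap Y|>b$, and let $A'$ be the union of the other components. Then $|A\cap Y|\leq b+|Y|/2$, so $|A'\cap Y|\geq|Y|/2-b-\theta>\theta$. By \eqref{st:big}, there is no non-zero cycle in $A'$. But then $(Y\setminus A')\cup X$ is a hitting set smaller than $Y$. This proves \eqref{st:unbal}.

\medskip

By Theorem \ref{thm:clique}, there is a clique $Q$ of size $4k$ that meets no $2k$-light set. If $|X|<2k$, then the component of $G\setminus X$ that includes $Q\setminus X$ is not $2k$-light, and so has weight greater than $\frac12$. Together with \eqref{st:big}, this gives:

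\sta{\label{st:reach} If $|X|<2k$, then the component of $G\setminus X$ including $Q\setminus X$ meets every non-zero cycle.}

Adding the same vector to the labels of all edges at one vertex does not change the sum on any cycle. We may therefore assume that, for some $v\in Q$, all edges from $v$ to $Q\setminus\{v\}$ have label zero. No triangle is non-zero, so all edges within $Q$ have label zero. Consequently, every non-zero path with both ends in $Q$ extends to a non-zero cycle on the same vertex set. As $G\in\mathcal{C}_k$, Theorem \ref{thm:Apaths} yields a set $X$ with $|X|\leq2k-2$ that meets all such paths.

Since $|X|<|Y|$, there is a non-zero cycle $D$ in $G\setminus X$. By \eqref{st:reach}, no set of at most one vertex separates $Q\setminus X$ from $D$ in $G\setminus X$. By Menger's theorem, $G\setminus X$ has two disjoint paths (possibly of length zero) from $Q$ to $D$, each meeting $D$ only in its last vertex. Joining them along either side of $D$, we obtain two paths with both ends in $Q$ whose sums differ by the sum on $D$. One of them is non-zero, contrary to the choice of $X$.
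\end{proof}

\section{A shortest long hole}\label{sec:shortest}

A \emph{hub} of a long hole $C$ is a vertex outside $C$ with a neighbor in every $\ell$-vertex subpath of $C$. Vertices of this kind also play a central part in \cite{HK,KK}. Let
\[
\mu=3s(s\ell)^s\qquad\text{and}\qquad\lambda=(2\ell+1)\mu.
\]

\begin{theorem}\label{thm:shortest}
For every $k\geq1$ there exists $\xi(k)$ with the following property. Let $G\in\mathcal{C}_k$ and let $C$ be a shortest long hole of $G$. Then there is a set $X$ with $|X|\leq\xi(k)$ such that, for every long hole $D$ of $G\setminus X$,
\begin{itemize}
\item every vertex of $C\cap D$ is at distance at most $\ell$ in $D$ from a hub of $C$; and
\item $|C\cap D|\leq\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $|C|>s(\ell+1)+4\ell+4$, since otherwise we take $X=C$. Let $U$ be the set of hubs of $C$. Applying Lemma \ref{lem:few} to the union of $s$ pairwise anticomplete $\ell$-vertex subpaths of $C$, we see that every hole has at most $\mu$ vertices in $U$. So the second bullet follows from the first. Let $G'=G\setminus U$.

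\sta{\label{st:local} For every $v\in G'\setminus C$, the neighbors of $v$ in $C$ lie in a three-vertex subpath of $C$.}

We may assume that $v$ has at least two neighbors in $C$. As $v$ is not a hub, $C$ has a subpath $P$ with $|P^*|\geq\ell$ such that the neighbors of $v$ in $P$ are its two ends. If these ends are adjacent, we are done. Otherwise $P\cup\{v\}$ is a long hole, and so $|P|\geq|C|-1$ by the choice of $C$. This proves \eqref{st:local}.

\medskip

Orient $C$ and partition it into subpaths, called \emph{blocks}, each with at least $\ell+4$ and at most $4\ell$ vertices. For a block $B$ we use the following notation:
\begin{itemize}
\item $b^-$ and $b^+$ are the first and last vertices of $B$;
\item $A_B$ is obtained from $B$ by deleting its first two and last two vertices;
\item $M_B=N_{G'}[A_B]$; and
\item $\Gamma_B$ is the set of vertices at distance at most $\ell$ from $B$ in $G'$.
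\end{itemize}
Thus $|A_B|\geq\ell$, every hub has a neighbor in $A_B$, and $M_B\cap C=B^*$. By \eqref{st:local}, the sets $M_B$ are pairwise disjoint. Call $B$ \emph{bad} if $\Gamma_B$ contains a long hole.

\sta{\label{st:bad} At most $(4\ell+5)k$ blocks are bad.}

Suppose that $B\neq B'$ and $\Gamma_B\cap\Gamma_{B'}\neq\emptyset$. Then $G'$ has a path $R$ from $B$ to $B'$ with at most $2\ell+1$ vertices. Let $P$ be a shortest subpath of $C$ with the same ends as $R$. If $P$ includes more than $2\ell+1$ blocks, then one of them, say $B''$, satisfies $M_{B''}\cap R=\emptyset$. By Lemma \ref{lem:close}, applied to the interior of $B''$ and the set $(P\setminus A_{B''})\cup R$, there is a long hole in $P\cup R$. It has at most $|C|/2+2\ell+2<|C|$ vertices, which is impossible. So $B'$ is one of the $2\ell+2$ blocks before $B$ or the $2\ell+2$ blocks after it.

Thus each set $\Gamma_B$ meets at most $4\ell+4$ of the others. If \eqref{st:bad} were false, we could greedily select $k$ bad blocks whose sets $\Gamma_B$ are disjoint, contrary to $G\in\mathcal{C}_k$. This proves \eqref{st:bad}.

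\sta{\label{st:cut} There is a set $X_0\subseteq G'$ with $|X_0|\leq\gamma(k)$ such that, for every block $B$ that is not bad and is disjoint from $X_0$, the ends of $B$ lie in different components of $G'\setminus(X_0\cup M_B)$.}

Let $B$ be a block that is not bad, and let $\Lambda_B$ be the component of $\Gamma_B\setminus M_B$ containing $b^-$. Then $b^+\notin\Lambda_B$, since otherwise Lemma \ref{lem:close} gives a long hole in $B\cup\Lambda_B\subseteq\Gamma_B$. Define $\phi_B:E(G')\to\mathbb{F}_2$ by letting $\phi_B(e)=1$ exactly when $e$ joins $\Lambda_B$ to $M_B$.

Let $F$ be a cycle of $G'$ of length less than $\ell$ that uses such an edge. Then $F\subseteq\Gamma_B$. So the edges of $F$ with label $1$ are those with exactly one end in $\Lambda_B$, and their number is even. It follows that the labeling $\phi=(\phi_B)_B$, with one coordinate for each block that is not bad, is flat. Let $X_0$ be the hitting set given by Theorem \ref{thm:nonzero} for $G'$ and $\phi$.

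Suppose that $B$ is as in \eqref{st:cut} and that a path in $G'\setminus(X_0\cup M_B)$ joins $b^-$ to $b^+$. Its union with $B$ is a cycle disjoint from $X_0$. The only edge of this cycle with $\phi_B=1$ is the first edge of $B$. So the cycle is non-zero, a contradiction. This proves \eqref{st:cut}.

\medskip

Let $H=G'\setminus X_0$. A block is \emph{usable} if it is not bad and is disjoint from $X_0$. At most $\gamma(k)+(4\ell+5)k$ blocks are not usable, and by \eqref{st:cut} at least one is not. A \emph{run} is a maximal sequence of consecutive usable blocks; there are at most $\gamma(k)+(4\ell+5)k$ runs. For now, fix a run $B_1,\dots,B_m$, and write $A_i,M_i,b_i^-,b_i^+$ for the objects associated with $B_i$.

\sta{\label{st:height} There is a function $h:V(H)\to\{0,\dots,m\}$ such that $h(v)=i$ for all $v\in M_i\cap H$, and such that if $uv\in E(H)$ and $h(u)<h(v)$, then $h(v)=h(u)+1$ and $v\in M_{h(v)}$.}

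Let $L_i$ be the component of $H\setminus M_i$ containing $b_i^-$, and let $i<m$. The set $A_{i+1}$ lies in the component of $H\setminus M_i$ containing $b_i^+$, which is not $L_i$ by \eqref{st:cut}. Hence $L_i\cap M_{i+1}=\emptyset$. Now $L_i\cup B_i\cup(M_i\cap H)\cup\{b_{i+1}^-\}$ is connected and disjoint from $M_{i+1}$, so it is included in $L_{i+1}$.

Let $h(v)$ be the number of indices $i$ with $v\notin L_i$. Since the sets $L_i$ are nested, $v\in L_i$ if and only if $h(v)<i$. In particular, $h=i$ on $M_i\cap H$. If $uv\in E(H)$ and $h(u)<h(v)$, put $i=h(u)+1$. Then $u\in L_i$ and $v\notin L_i$, so $v\in M_i$ and $h(v)=i$. This proves \eqref{st:height}.

\medskip

We call $h(v)$ the \emph{height} of $v$. Let $r=\ell+5$. A \emph{visit} to the run is a pair $(D,t)$, where $D$ is a long hole of $G\setminus X_0$ and $r<t\leq m-r-2$, such that some vertex of $D\cap B_t$ has no hub within distance $\ell$ of it in $D$.

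\sta{\label{st:visit} If $(D,t)$ is a visit, then $(D\cap U)\cup\{v\in H:|h(v)-t|\leq r+2\}$ contains a long hole.}

Let $z\in D\cap B_t$ be as in the definition of a visit. By \eqref{st:height}, $|h(z)-t|\leq1$. Let $P$ be the component of $D\setminus U$ containing $z$; then $P\subseteq H$.

Assume first that all vertices of $P$ have height between $t-r$ and $t+r$. If $P=D$, we are done. Otherwise $P$ is a path with more than $\ell$ vertices. Let $x,y\in D\cap U$ be the neighbors of its ends in $D\setminus P$. If $x$ and $y$ are equal or adjacent, then $D=P\cup\{x,y\}$, and again we are done. If not, apply Lemma \ref{lem:close} to the induced path $P\cup\{x,y\}$ and the set $A_{t+r+2}\cup\{x,y\}$. This set is connected because $x$ and $y$ are hubs, and $A_{t+r+2}$ is anticomplete to $P$ by \eqref{st:height}.

So we may assume that some vertex of $P$ has height greater than $t+r$ or less than $t-r$. Put $(a,b)=(t+2,t+r)$ in the first case and $(a,b)=(t-r,t-1)$ in the second. Then $b-a\geq\ell+3$, and $P$ has vertices $p,p'$ with $h(p)<a$ and $h(p')\geq b$.

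Call a path of $H$ a \emph{strand} if it starts in $M_a$, ends in $M_b$, and all its vertices have height between $a$ and $b$. By \eqref{st:height}, every path of $H$ from $p$ to $p'$ includes a strand: stop at the first vertex of height $b$, and start just after the last earlier vertex of height $a-1$. Let $S$ be a strand in a subpath of $P$ from $p$ to $p'$. Let $v$ be the first vertex of $S$ of height $b-1$, let $u$ be the last vertex of height $a+1$ before $v$, and let $S_0$ be the subpath of $S$ from $u$ to $v$. The heights in $S_0^*$ are exactly $a+2,\dots,b-2$. So $|S_0^*|\geq\ell$, and $S_0^*$ is anticomplete to $A_a\cup A_b$.

If $D$ contains a hub, let $T$ consist of one such hub. If not, then $P=D$, and we let $T$ be a strand in the other subpath of $D$ from $p$ to $p'$. In both cases $T\subseteq D\setminus S_0^*$, and $A_a\cup T\cup A_b$ is connected. Therefore
\[
Z=(S\setminus S_0^*)\cup A_a\cup T\cup A_b
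\]
is connected. Since $D$ is a hole, $Z\cap N[S_0^*]=\{u,v\}$. Lemma \ref{lem:close} now gives a long hole in $S_0\cup Z$. This proves \eqref{st:visit}.

\medskip

For each run, choose a maximal family of visits $(D_j,t_j)$ such that the sets $D_j\cap U$ are pairwise disjoint and the numbers $t_j$ pairwise differ by more than $2r+4$. The long holes that \eqref{st:visit} provides for these visits are disjoint, so the family has fewer than $k$ members. Let $X$ consist of $X_0$, all blocks that are not usable, and, for each run $B_1,\dots,B_m$,
\begin{itemize}
\item the blocks $B_t$ with $t\leq r$ or $t>m-r-2$;
\item the blocks $B_t$ with $|t-t_j|\leq2r+4$ for some $j$; and
\item the sets $D_j\cap U$.
\end{itemize}
Each block has at most $4\ell$ vertices and $|D_j\cap U|\leq\mu$, so $|X|$ is bounded in terms of $k$.

Suppose that a long hole $D$ of $G\setminus X$ has a vertex in $C$ with no hub within distance $\ell$ of it in $D$. This vertex lies in a block $B_t$ of some run. By the definition of $X$, the pair $(D,t)$ is a visit that can be added to the family chosen for that run, a contradiction.
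\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:end}

We can now prove our main result, in the following equivalent form.

\begin{theorem}
For every $k\geq1$ there exists $f(k)$ such that the long holes of every graph in $\mathcal{C}_k$ have a hitting set of size at most $f(k)$.
\end{theorem}

\begin{proof}
Define
\begin{align*}
p&=2\ell s, & n&=2(2\ell+1)(\eta+\lambda)+1,\\
\eta&=3s(p\ell)^s, & N&=(2\ell+1)\lambda\big(2n+p(\ell+1)+1\big)+1.
\end{align*}
We use induction on $k$, with $f(1)=0$ and $f(k)=N(\xi(k)+f(k-1)+N\lambda)$. Suppose that $G\in\mathcal{C}_k$ and that its long holes have no hitting set of size at most $f(k)$.

Starting from $G_0=G$, we define long holes $C_0,\dots,C_N$. Given $G_i$, let $C_i$ be a shortest long hole of $G_i$. If $i<N$, then
\begin{itemize}
\item let $X_i$ be the set given by Theorem \ref{thm:shortest} for $G_i$ and $C_i$;
\item let $Y_i$ be a hitting set of size at most $f(k-1)$ for the long holes of $G\setminus C_i$; and
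\item let $Z_i=C_i\cap(C_0\cup\dots\cup C_{i-1})$.
\end{itemize}
Put $G_{i+1}=G_i\setminus(X_i\cup Y_i\cup Z_i)$. By Theorem \ref{thm:shortest}, $|Z_i|\leq i\lambda$. So at most $f(k)$ vertices are deleted in all, and each $G_i$ does have a long hole.

For $i<j$, the hole $C_j$ avoids $X_i\cup Y_i\cup Z_i$. Hence $1\leq|C_i\cap C_j|\leq\lambda$, and no vertex belongs to three of the holes. Choose $z_{ij}=z_{ji}\in C_i\cap C_j$; these vertices are distinct for distinct pairs $\{i,j\}$. By Theorem \ref{thm:shortest}, for $1\leq i<N$ there is a hub $x_i$ of $C_i$ that lies on $C_N$, at distance at most $\ell$ from $z_{iN}$ in $C_N$.

\sta{\label{st:windows} There are a subpath $P$ of $C_N\setminus C_0$, pairwise anticomplete $\ell$-vertex subpaths $W_1,\dots,W_p$ of $P$, and disjoint sets $I,J\subseteq\{1,\dots,N-1\}$ of size $n$ with the following property. For all $i\in I$ and $j\in J$, the vertices $x_i,x_j$ lie on $P$, and all of $W_1,\dots,W_p$ lie strictly between them.}

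A vertex equals $x_i$ for at most $2\ell+1$ values of $i$. So there are at least $\lambda(2n+p(\ell+1)+1)$ distinct vertices $x_i$, and at most $\lambda$ of them are in $C_0$. The graph $C_N\setminus C_0$ has at most $\lambda$ components, all paths. One of them, say $P$, contains at least $2n+p(\ell+1)$ of the vertices $x_i$. Let $I$ index the first $n$ of these along $P$, and $J$ the last $n$. There is room for $W_1,\dots,W_p$ between the two groups. This proves \eqref{st:windows}.

\medskip

Call a vertex \emph{forbidden} if it belongs to $C_0$ or has neighbors in at least $s$ of the paths $W_1,\dots,W_p$. By Lemma \ref{lem:few}, each $C_i$ with $i\geq1$ has at most $\eta+\lambda$ forbidden vertices.

\sta{\label{st:short} There are $i\in I$, $j\in J$ and a connected set $R\subseteq C_i\cup C_j$ with $|R|<2\ell$, such that $R$ contains a neighbor of $x_i$, a neighbor of $x_j$, and no forbidden vertex.}

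For each $i\in I\cup J$, at most $(2\ell+1)(\eta+\lambda)$ vertices of $C_i$ are within distance $\ell$ in $C_i$ of a forbidden vertex. The $n^2$ vertices $z_{ij}$ with $i\in I$ and $j\in J$ are distinct, and $n^2>2n(2\ell+1)(\eta+\lambda)$. So one of them, say $z_{ij}$, has no forbidden vertex within distance $\ell$ of it in $C_i$ or in $C_j$. Let $R$ be the union of an $\ell$-vertex subpath of $C_i$ and an $\ell$-vertex subpath of $C_j$, both starting at $z_{ij}$. Since $x_i$ is a hub of $C_i$ and $x_j$ is a hub of $C_j$, both have neighbors in $R$. This proves \eqref{st:short}.

\medskip

Fewer than $2\ell s=p$ of the paths $W_1,\dots,W_p$ contain a neighbor of a vertex of $R$. So $R\cap N[W_t]=\emptyset$ for some $t$. By \eqref{st:windows} and \eqref{st:short}, the set $(P\setminus W_t)\cup R$ is connected. Applying Lemma \ref{lem:close} to this set and the subpath of $P$ with interior $W_t$, we find a long hole in $P\cup R$. This hole is disjoint from $C_0$. It is also disjoint from $Y_0$, because $P\cup R\subseteq C_N\cup C_i\cup C_j\subseteq G_1$. This contradicts the choice of $Y_0$.
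\end{proof}

\section{Subdivisions of $K_4$}\label{sec:K4}

The construction in this section is modeled on the graphs of Pohoata \cite{Pohoata} and Davies \cite{Davies}, in which many paths pass the same sequence of high-degree vertices. We give each such vertex four consecutive neighbors wherever it is passed, so that an induced subgraph of maximum degree three cannot both contain the vertex and run past it.

\begin{proof}[Proof of Theorem \ref{thm:K4}]
Take pairwise non-adjacent vertices $x_1,\dots,x_m$ and $y_e$, where $e$ ranges over the two-element subsets of $\{1,\dots,m\}$. We call these vertices \emph{letters}. Form a cyclic word by listing the letters $y_e$ in any cyclic order and inserting
\[
x_1x_2\cdots x_mx_m\cdots x_2x_1
\]
after each of them. Let $\sigma_i$ be obtained from this word by erasing all occurrences of $x_i$.

For each $i$, we build a cycle $C_i$ by reading $\sigma_i$ in order. At a letter $y_e$ with $i\in e$, the cycle passes through $y_e$ itself. At any other occurrence of a letter, it passes through four new vertices, each of which is made adjacent to that letter. Every two successive vertices in this description are joined by a path with $g$ new internal vertices. Let $G$ be the resulting graph. Deleting the interiors of these paths leaves a forest, so $G$ has girth greater than $g$.

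\sta{\label{st:hit} Every hitting set for the induced subdivisions of $K_4$ in $G$ has size at least $m/2$.}

Fix $i$ and three indices $j\neq i$. For each such $j$, follow $C_j$ forward from $y_{\{i,j\}}$ to the first neighbor of $x_i$. These three paths, together with $C_i$ and $x_i$, induce a subdivision $K^i$ of $K_4$. No vertex belongs to more than two of $K^1,\dots,K^m$. This proves \eqref{st:hit}.

\medskip

Now let $K$ be any induced subdivision of $K_4$ in $G$, and let $W$ be the set of letters in $K$. Call an occurrence of a letter \emph{present} if the letter is in $W$. Let $S$ be the graph on $W$ in which two letters are adjacent if they have neighbors in the same component of $K\setminus W$.

\sta{\label{st:skeleton} The graph $S$ has a $K_4$ minor. Each edge of $S$ comes from a subpath of some $C_j$ that contains no letter and runs between two successive present occurrences in $\sigma_j$.}

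Let $P$ be a component of $K\setminus W$. It is a subpath of some $C_j$ and contains no letter. Since $K$ has maximum degree three, $P$ cannot run past a present occurrence in $\sigma_j$. So the edges from $P$ to $W$ arise from at most two present occurrences. If there are two, then they are successive, and the neighbors of the first precede those of the second along $P$. It follows that $P\cup N_K(P)$ is outerplanar, and remains so when $N_K(P)$ is made into a clique. Thus $K$ is a subgraph of a graph obtained from $S$ by gluing on outerplanar graphs along cliques of size at most two. Such gluing cannot create a $K_4$ minor. This proves \eqref{st:skeleton}.

\sta{\label{st:all} There exists $i$ such that $y_e\in K$ for every $e$ containing $i$.}

Let $x_{i_1},\dots,x_{i_a}$, with $i_1<\dots<i_a$, be the letters among $x_1,\dots,x_m$ that lie in $W$. If $a=0$, then by \eqref{st:skeleton} every edge of $S$ joins letters of $W$ that are successive in the cyclic order. So $S$ has no $K_4$ minor, a contradiction.

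Suppose that $a\geq2$. Each word $\sigma_j$ omits at most one of these letters. So, by \eqref{st:skeleton}, every edge of $S$ either has the form $x_{i_b}x_{i_c}$ with $|b-c|\leq2$, or joins some $y_e$ to $x_{i_1}$ or $x_{i_2}$. Hence $S$ is a subgraph of a graph built from the edge $x_{i_1}x_{i_2}$ by repeatedly adding a vertex adjacent to both ends of an existing edge. Again $S$ has no $K_4$ minor, a contradiction.

Thus $a=1$; let $i=i_1$. Since $S$ has a $K_4$ minor, there is a cycle in $S\setminus\{x_i\}$. In $\sigma_j$ with $j\neq i$, the letter $x_i$ occurs between any two letters $y_e$. So all edges of $S\setminus\{x_i\}$ come from $C_i$, and they join letters of $W\setminus\{x_i\}$ that are successive in the cyclic order. It follows that there are at least three such letters, and that for every two successive ones, a subpath of $C_i$ containing no letter runs through the gap between them. Therefore no letter of $C_i$ lies in one of these gaps. This proves \eqref{st:all}.

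\medskip

By \eqref{st:all}, every two induced subdivisions of $K_4$ in $G$ share a letter $y_e$. Together with \eqref{st:hit}, this proves Theorem \ref{thm:K4}.
\end{proof}

\end{document}
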